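\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{An amenable $\omega$-categorical structure with no $\omega$-categorical Ramsey expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{Claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathcal C}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be the generic affine space over $\F_2$ with one alternating form of each arity $n\geq 2$. It is $\omega$-categorical, and we prove that its age has the extension property for partial automorphisms, so that $\Aut(M)$ is amenable. We describe a minimal flow of $\Aut(M)$ which is an infinite tower of double covers, and deduce that $M$ has no $\omega$-categorical Ramsey expansion. This answers a question of Ivanov in the negative. We also show that $\Aut(M)$ is not uniquely ergodic.
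\end{abstract}

\section{Introduction and preliminaries}

Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT} showed that the structural Ramsey property of a homogeneous structure amounts to extreme amenability of its automorphism group. The familiar $\omega$-categorical structures all acquire this property in some $\omega$-categorical expansion. By \cite{Zucker} and \cite{MNT}, such an expansion exists exactly when the universal minimal flow of the automorphism group is metrizable. Whether it always exists was a well-known problem (see \cite{BPT}, \cite{MNT}) until Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN} found counterexamples among Hrushovski's sparse graphs. Kwiatkowska \cite{Kwiatkowska} found Roelcke precompact groups, acting on dendrites, whose universal minimal flows are also non-metrizable. None of these groups is amenable. Indeed the obstruction in \cite{EHN} is a flow of orientations, and it rules out amenable $\omega$-categorical expansions along with Ramsey ones. So these examples leave open the following question of Ivanov \cite{Ivanov}: \emph{if $M$ is $\omega$-categorical and $\Aut(M)$ is amenable, must $M$ have an $\omega$-categorical Ramsey expansion?} One may ask the same under the stronger hypothesis that the age of $M$ has the extension property for partial automorphisms (EPPA). See \cite{HK} for a survey of the close parallel between EPPA and Ramsey expansions. We show that the answer is no, even with EPPA. The same example gives an amenable oligomorphic group with a minimal flow that carries more than one invariant measure, in contrast with the unique ergodicity theorems of \cite{AKL} and \cite{JT}. We know of no earlier example of either kind. At the end of the paper the method is applied to a Boolean algebra with one unary predicate, which gives a structure homogeneous in a finite language (with function symbols) and without an $\omega$-categorical Ramsey expansion. \\

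Our formulation in terms of covers follows the work of Gismatullin, Penazzi and Pillay \cite{GPP} on $\SL(2,\R)$. Their minimal flow lives on a double cover of the projective line. A suitable type contracts the line but cannot bring the two sheets together, so the group of deck transformations survives as the ideal group of the Ellis semigroup. They also indicate that the universal cover yields an infinite ideal group. We have a similar picture in an oligomorphic group, with one extra feature: the sheets of infinitely many covers are all distinguished by naming a single element of the structure. In our example the $n$th cover is the space of polynomial functions of degree $n$ whose $n$th derivative is a given form, and its deck transformation adds the constant $1$. For $n=2$ these are the classical quadratic refinements of a symplectic form.

Several other ingredients are known. That a choice of primitive can be forced on a Ramsey expansion is familiar from two-graphs \cite{EHKN}, where one such choice suffices. Generic alternating forms are studied model-theoretically in \cite{CH}. Our proof of minimality is a case of the equidistribution of polynomials of high rank \cite{GT}, \cite{KL}, and the flow with two invariant measures imitates the Toeplitz flows of \cite{Williams}. We prove what we need from these sources. For other connections between Ramsey theory and Ellis groups see \cite{KLM}. \\

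We assume Fra\"iss\'e's theorem and the Ryll-Nardzewski theorem. Structures are countable and nonempty. The group $G=\Aut(M)$ has the topology of pointwise convergence, and $G_{\bar a}$ is the stabilizer of the finite tuple $\bar a$. A subgroup of $G$ is \emph{oligomorphic} if it has finitely many orbits on each $M^n$. So an expansion of $M$ is $\omega$-categorical if and only if its automorphism group is oligomorphic. A \emph{$G$-flow} is a nonempty compact Hausdorff space with a continuous action of $G$.

\begin{Definition}
\begin{enumerate}
\item[(i)] $M$ is \emph{Ramsey} if $G$ is extremely amenable, that is, if every $G$-flow has a fixed point.
\item[(ii)] $G$ is \emph{amenable} if every $G$-flow has an invariant regular Borel probability measure. It is \emph{uniquely ergodic} if every minimal $G$-flow has exactly one.
\item[(iii)] A class $\C$ of finite structures has \emph{EPPA} if each $B\in\C$ embeds in some $\widehat B\in\C$ in such a way that every isomorphism between substructures of $B$ extends to an automorphism of $\widehat B$.
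\end{enumerate}
\end{Definition}

\begin{Fact} \label{fact:groups}
\begin{enumerate}
\item[(i)] {\rm \cite[Proposition 6.4]{KR}} If a Fra\"iss\'e class of finite structures has EPPA, then the automorphism group of its limit has an increasing chain of compact subgroups with dense union. In particular this group is amenable.
\item[(ii)] {\rm \cite{Zucker}, \cite{BMT}} If the universal minimal flow of $G$ is metrizable, then it has a comeagre orbit.
\end{enumerate}
\end{Fact}

The \emph{Ellis semigroup} $E(X)$ of a flow $X$ is the closure of the image of $G$ in $X^X$. A flow is \emph{proximal} if the orbit closure of each pair of points meets the diagonal. The next statements are standard \cite{Auslander}.

\begin{Fact} \label{fact:ellis}
Let $X$ be a minimal flow and $I$ a minimal left ideal of $E(X)$.
\begin{enumerate}
\item[(i)] $Ix=X$ for all $x\in X$. There is an idempotent $r\in I$, and $rI$ is a group with identity $r$. Its isomorphism type is independent of $I$ and $r$, and we call it the \emph{ideal group} of $X$.
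\item[(ii)] For $x,x'\in X$, the orbit closure of $(rx,rx')$ in $X\times X$ is minimal.
\item[(iii)] Under a morphism from a minimal flow onto $X$, nonempty open sets have images with nonempty interior. Hence meagre sets have meagre preimages.
\end{enumerate}
\end{Fact}

\begin{Definition} \label{def:cover}
Let $K$ be a profinite abelian group. A \emph{pinned $K$-cover} is a minimal $G$-flow $X$, together with a continuous action of $K$ on $X$ commuting with that of $G$, a finite tuple $\bar a$ from $M$, and a continuous map $e\colon X\to K$ such that
\[
e(kx)=k\,e(x) \quad\text{and}\quad e(gx)=e(x) \qquad (x\in X,\ k\in K,\ g\in G_{\bar a}).
\]
\end{Definition}

The first equation implies that $K$ acts freely and that $e$ is onto. Part (i) of the following lemma is an abstract version of the computation in \cite{GPP}. Parts (ii) and (iii) are what the tuple $\bar a$ adds.

\begin{Lemma} \label{lem:cover}
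Let $X$ be a pinned $K$-cover.
\begin{enumerate}
\item[(i)] $K$ is a quotient of a subgroup of the ideal group of $X$. If $X/K$ is proximal, then the ideal group is isomorphic to $K$.
\item[(ii)] If $K$ is infinite, then no oligomorphic subgroup of $G$ fixes a point of $X$. So $M$ has no $\omega$-categorical Ramsey expansion.
\item[(iii)] If $K$ is infinite, then all orbits in $X$, and in the universal minimal flow of $G$, are meagre.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Take $I,r$ as in Fact \ref{fact:ellis} and fix $x\in rX$. Elements of $E(X)$ commute with $K$. So $\Gamma=\{p\in rI: px\in Kx\}$ is a subgroup of $rI$, and the equation $px=\theta(p)x$ defines a homomorphism $\theta\colon\Gamma\to K$. Given $k\in K$, choose $p\in I$ with $px=kx$. Then $rpx=kx$, so $\theta$ is onto.

Suppose $X/K$ is proximal. For any $x'\in X$, the image of $(x,rx')$ in $(X/K)^2$ has a minimal orbit closure which meets the diagonal, so it lies on the diagonal. Thus $rX=Kx$ and $\Gamma=rI$. An element $p=pr$ of $rI$ is determined by its restriction to $rX$, hence by $\theta(p)$. So $\theta$ is an isomorphism.

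(ii) For fixed $x$, the value $e(g^{-1}x)$ depends only on $g\bar a$. If a subgroup $H$ fixes $x$, then it depends only on the $H$-orbit of $g\bar a$. For $H$ oligomorphic this makes $e(Gx)$ finite. But $e(Gx)$ is dense in $K$, by minimality.

(iii) By the first sentence of (ii), $e(Gx)$ is countable. The map $(k,y)\mapsto ky$ is a homeomorphism from $K\times e^{-1}(1)$ to $X$, and $K$ has no isolated points. So the fibres of $e$ are nowhere dense, and $Gx$ is meagre. Now apply Fact \ref{fact:ellis}(iii).
\end{proof}

\section{Alternating forms} \label{sec:forms}

Vector spaces and affine spaces are over $\F_2$. We write $\vec B$ for the space of translations of an affine space $B$. For a vector space $U$, let $\Alt^n(U)$ be the space of $n$-linear maps $U^n\to\F_2$ which vanish whenever two arguments are equal. Such a form is symmetric. Its values on the $n$-element subsets of a basis determine it, and they can be prescribed freely. In particular $\Alt^n(U)=0$ for $n>\dim U$.

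Let $\C$ be the class of finite affine spaces $B$ equipped with a form $\beta_n\in\Alt^n(\vec B)$ for each $n\geq 2$. The language has a function symbol for $x+y+z$ and, for each $n\geq2$, a relation symbol for
\[
\beta_n(x_1-x_0,\dots,x_n-x_0)=1.
\]
Substructures are affine subspaces. Embeddings are injective affine maps whose linear parts preserve all the forms. Note that translations are automorphisms.

\begin{Lemma} \label{lem:fraisse}
$\C$ is a Fra\"iss\'e class and its limit is $\omega$-categorical.
\end{Lemma}
\begin{proof}
The class is hereditary. To amalgamate $B_1$ and $B_2$ over $A$, choose an origin in $A$ and extend a basis of $A$ to bases of $B_1$ and $B_2$. Form the vector space on the union of these two bases, taken to be disjoint outside $A$. On an $n$-element subset of one of the two bases, give $\beta_n$ its old value, and on any other $n$-element subset give it the value $0$. Joint embedding is amalgamation over a point.

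A structure generated by $k$ points has dimension less than $k$, so only the forms $\beta_n$ with $n<k$ can be nonzero on it. Hence there are finitely many such structures up to isomorphism. By homogeneity, the automorphism group of the limit is oligomorphic.
\end{proof}

From now on $M$ is the Fra\"iss\'e limit of $\C$, and $G=\Aut(M)$. \\

For a function $s$ from an affine space to $\F_2$ and a translation $v$, put $D_vs(x)=s(x+v)+s(x)$. These operators commute. Given vectors $v_i$ and a finite set $J$ of indices, we write $v_J=\sum_{i\in J}v_i$ and $D_{v,J}=\prod_{i\in J}D_{v_i}$. Choose an origin $o$ and a basis $(e_i)$, with coordinates $x_i$. By M\"obius inversion, $s$ has a unique expansion
\begin{equation} \label{eq:expand}
s=\sum_{J\text{ finite}}c_J\prod_{i\in J}x_i,\qquad\text{where}\quad c_J=D_{e,J}\,s(o)=\sum_{S\subseteq J}s(o+e_S).
\end{equation}
If the dimension is infinite, only finitely many terms are nonzero at any given point.

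\begin{Definition}
Let $B$ be an affine subspace of $M$ and $n\geq 2$. Then $X_n(B)$ is the set of functions $s\colon B\to\F_2$ such that
\[
D_{v_1}\cdots D_{v_n}s(x)=\beta_n(v_1,\dots,v_n)\qquad\text{for all }x\in B\text{ and }v_1,\dots,v_n\in\vec B.
\]
We write $X_n$ for $X_n(M)$.
\end{Definition}

Any $n+1$ derivatives annihilate a member of $X_n(B)$, because $n$ derivatives make it constant.

\begin{Lemma} \label{lem:poly}
\begin{enumerate}
\item[(i)] In the notation of {\rm(\ref{eq:expand})}, $s\in X_n(B)$ if and only if $c_J=0$ for $|J|>n$ and $c_J=\beta_n(e_i:i\in J)$ for $|J|=n$.
\item[(ii)] $X_n$ is nonempty, and restriction $X_n\to X_n(B)$ is onto.
\item[(iii)] If $n>\dim B$, then every function $B\to\F_2$ is in $X_n(B)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The conditions in (i) are necessary by the formula for $c_J$. Conversely, $D_{v_1}\cdots D_{v_n}$ annihilates the monomials of degree less than $n$. For $|J|=n$ it takes $\prod_{i\in J}x_i$ to the permanent of the matrix of $J$-coordinates of $v_1,\dots,v_n$, which in characteristic $2$ is the determinant. The sum of these determinants, with coefficients $\beta_n(e_i:i\in J)$, is $\beta_n(v_1,\dots,v_n)$. This proves (i), and (iii) follows. For (ii), take an origin and a basis for $B$, extend the basis to $M$, and use (i).
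\end{proof}

\section{Main results}

We keep the notation $\C$, $M$, $G$ of Section \ref{sec:forms}. We begin with amenability. Let $U$ be a finite vector space, $A\leq U$ a subspace, and $\phi\colon A\to\Alt^{n-1}(U)$ a linear map. For $u_1,\dots,u_n\in A$ put
\[
\partial\phi(u_1,\dots,u_n)=\sum_{i=1}^n\phi(u_i)(u_1,\dots,u_{i-1},u_{i+1},\dots,u_n).
\]
If $u_i=u_j$ with $i\neq j$, then terms $i$ and $j$ cancel and the others vanish. So $\partial\phi\in\Alt^n(A)$.

\begin{Lemma} \label{lem:extend}
Suppose that $\gamma\in\Alt^n(U)$ restricts to $\partial\phi$ on $A$. Then $\phi$ extends to a linear map $U\to\Alt^{n-1}(U)$ with $\partial\phi=\gamma$.
\end{Lemma}
\begin{proof}
Let $e_1,\dots,e_d$ be a basis of $U$ whose first $k$ elements span $A$. We define $\phi(e_j)$ for $j=k+1,\dots,d$ in turn. Let $J\subseteq\{1,\dots,j-1\}$ have $n-1$ elements. The value of $\partial\phi$ on the basis vectors indexed by $J\cup\{j\}$ is $\phi(e_j)(e_i:i\in J)$ plus terms which are already defined. Choose $\phi(e_j)(e_i:i\in J)$ so that this value agrees with $\gamma$. Let $\phi(e_j)$ vanish on the remaining $(n-1)$-element subsets of the basis. At the end, $\partial\phi$ and $\gamma$ agree on all $n$-element subsets of the basis.
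\end{proof}

\begin{Proposition} \label{prop:eppa}
$\C$ has EPPA. Hence $G$ is amenable.
\end{Proposition}
\begin{proof}
Take a member of $\C$, of dimension $d$, and choose an origin to make it a vector space $U$. Put
\[
\widehat U=U\oplus\bigoplus_{n=2}^d\Alt^{n-1}(U).
\]
Write its elements as $(u,\alpha)$, with $\alpha=(\alpha_n)_{2\leq n\leq d}$. For $2\leq n\leq d$ define
\[
\widehat\beta_n\big((u_1,\alpha^1),\dots,(u_n,\alpha^n)\big)=\sum_{i=1}^n\alpha^i_n(u_1,\dots,u_{i-1},u_{i+1},\dots,u_n),
\]
and let $\widehat\beta_n=0$ for $n>d$. These forms are multilinear, and they are alternating for the same reason as $\partial\phi$. So $\widehat U\in\C$.

By Lemma \ref{lem:extend} with $A=0$, there are linear maps $\phi_n\colon U\to\Alt^{n-1}(U)$ with $\partial\phi_n=\beta_n$. Put $\phi=(\phi_n)_{2\leq n\leq d}$. Then $\iota(u)=(u,\phi(u))$ is an embedding of $U$ in $\widehat U$.

We use two kinds of linear automorphisms of $\widehat U$.
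\begin{itemize}
\item Each $g\in\GL(U)$ gives $\widehat g(u,\alpha)=(gu,g_*\alpha)$, where $g_*$ precomposes every argument of a form with $g^{-1}$. This preserves the $\widehat\beta_n$, whose definition uses only the linear structure of $U$.
\item A family $\psi$ of linear maps $\psi_n\colon U\to\Alt^{n-1}(U)$ gives $\sigma_\psi(u,\alpha)=(u,\alpha+\psi(u))$. This changes $\widehat\beta_n$ by $\partial\psi_n(u_1,\dots,u_n)$, so it is an automorphism if all the $\partial\psi_n$ vanish.
\end{itemize}

Let $p\colon A\to A'$ be a linear isomorphism between subspaces of $U$ which preserves the $\beta_n$. Extend it to some $g\in\GL(U)$, and define $\psi$ on $A'$ by
\[
\psi(ga)=\phi(ga)-g_*\phi(a)\qquad(a\in A).
\]
For $a_1,\dots,a_n\in A$ we have
\[
\partial\psi_n(ga_1,\dots,ga_n)=\beta_n(ga_1,\dots,ga_n)-\beta_n(a_1,\dots,a_n)=0.
\]
By Lemma \ref{lem:extend}, each $\psi_n$ extends to $U$ with $\partial\psi_n=0$. The automorphism $\widehat p=\sigma_\psi\circ\widehat g$ then satisfies $\widehat p(\iota(a))=(ga,\phi(ga))=\iota(p(a))$ for $a\in A$.

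Finally let $q$ be an isomorphism between affine subspaces of $U$, with linear part $p$, and let $b$ be in its domain. Then the automorphism $z\mapsto\widehat p(z-\iota(b))+\iota(q(b))$ extends $\iota\circ q\circ\iota^{-1}$. This proves EPPA, and amenability follows by Fact \ref{fact:groups}(i).
\end{proof}

We turn to the cover. Let $K=\prod_{n\geq2}\F_2$, written additively. The group $G$ acts continuously on $K^M$ by $(gs)(a)=s(g^{-1}a)$.

\begin{Definition}
We put $X=\prod_{n\geq2}X_n$. An element $s=(s_n)_{n\geq 2}$ of $X$ is regarded as a function $M\to K$.
\end{Definition}

Then $X$ is a closed $G$-invariant subset of $K^M$, nonempty by Lemma \ref{lem:poly}. The group $K$ acts on $X$ by adding constant functions, and this commutes with $G$. For any point $a\in M$, the map $e(s)=s(a)$ satisfies both equations of Definition \ref{def:cover}. It remains to see that $X$ is minimal. We will show that the restriction of any $s\in X$ to a random subspace of a suitable finite substructure is almost uniformly distributed. Below, $\E$ denotes the average over a finite set.

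\begin{Lemma} \label{lem:bias}
Let $N\geq2$ and $\epsilon>0$. There are arbitrarily large finite substructures $W$ of $M$ such that
\[
\E_{h_1,\dots,h_n\in\vec W}\,(-1)^{\beta_n(h_1,\dots,h_n)}\leq\epsilon^{2^n}\qquad(2\leq n\leq N).
\]
\end{Lemma}
\begin{proof}
Let $\rho_n$ be the average of $(-1)^{\det(h_1,\dots,h_n)}$ over $h_1,\dots,h_n\in\F_2^n$. Averaging first over $h_n$ shows that $\rho_n$ is the probability that $h_1,\dots,h_{n-1}$ are dependent. So $0\leq\rho_n<1$. Let $W$ be the direct sum of $m$ copies of each of $\F_2^2,\dots,\F_2^N$. For $n\leq N$, let $\beta_n$ be the sum of the determinants of the projections to the $m$ copies of $\F_2^n$, and let the other forms be zero. The average in the statement is then $\rho_n^m$. Take $m$ large and embed $W$ in $M$.
\end{proof}

\begin{Lemma} \label{lem:equi}
Let $N,\epsilon,W$ be as in Lemma \ref{lem:bias}, and choose an origin in $W$. Let $s\in X$ and $d\geq0$. Let $\Lambda$ be the set of pairs $(n,J)$ with $2\leq n\leq N$, $J\subseteq\{1,\dots,d\}$ and $|J|\leq n$. For $w=(w_0,\dots,w_d)\in W^{d+1}$ and $(n,J)\in\Lambda$ put
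\[
c_{n,J}(w)=\sum_{S\subseteq J}s_n(w_0+w_S).
\]
If $w$ is chosen uniformly, then $(c_{n,J}(w))_{(n,J)\in\Lambda}$ takes each value in $\F_2^\Lambda$ with probability at least $2^{-|\Lambda|}-\epsilon$.
\end{Lemma}
\begin{proof}
We need the usual differencing inequality.

\begin{Claim}
Let $\Gamma_1,\dots,\Gamma_n$ be subspaces of a finite vector space $\Gamma$, and let $P\colon\Gamma\to\F_2$. Then
\[
\big|\E_{w\in\Gamma}(-1)^{P(w)}\big|^{2^n}\leq\E_{h_1\in\Gamma_1,\dots,h_n\in\Gamma_n}\,\E_{w\in\Gamma}\,(-1)^{D_{h_1}\cdots D_{h_n}P(w)}.
\]
\end{Claim}
\begin{proof}[Proof of Claim]
For $F=(-1)^P$, the Cauchy--Schwarz inequality gives
\[
(\E_wF(w))^2\leq\E_w\big(\E_{h\in\Gamma_1}F(w+h)\big)^2=\E_{h\in\Gamma_1}\E_wF(w)F(w+h).
\]
This is the case $n=1$. To pass from $n$ to $n+1$, square both sides, move the square inside the average over $h_1,\dots,h_n$ by Cauchy--Schwarz, and apply the case $n=1$ to $D_{h_1}\cdots D_{h_n}P$.
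\end{proof}

By Fourier inversion on $\F_2^\Lambda$, it suffices to show that $|\E_w(-1)^{P(w)}|\leq\epsilon$ whenever $P$ is the sum of the $c_{n,J}$ over a nonempty set $\Lambda'\subseteq\Lambda$. Choose $(n,J)\in\Lambda'$ with $n$ maximal and, subject to this, $|J|$ maximal. Differentiate $P$ once in each variable $w_i$ with $i\in J$, and $n-|J|$ times in the variable $w_0$. Call the $n$ directions $h_1,\dots,h_n\in W$. Consider the effect on a summand $c_{n',J'}$ of $P$.
\begin{itemize}
\item If $n'<n$, it is annihilated. Indeed each of its terms $s_{n'}(w_0+w_S)$ either omits one of the chosen variables or is differentiated $n>n'$ times.
\item If $n'=n$ and $J'\neq J$, then $J\not\subseteq J'$. So the summand omits one of the chosen variables, and is annihilated.
\item In $c_{n,J}$ only the term with $S=J$ involves all the chosen variables. Since $s_n\in X_n$, this term becomes $\beta_n(h_1,\dots,h_n)$.
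\end{itemize}
By the Claim, with $\Gamma=W^{d+1}$, and by the choice of $W$, we get $|\E_w(-1)^{P(w)}|^{2^n}\leq\epsilon^{2^n}$.
\end{proof}

\begin{Proposition} \label{prop:min}
$X$ is a minimal $G$-flow, and hence a pinned $K$-cover.
\end{Proposition}
\begin{proof}
Let $s,t\in X$, let $B$ be a finite substructure of $M$ of dimension $d$, and let $N\geq\max(d,2)$. It suffices to find $g\in G$ with $s_n(gx)=t_n(x)$ for all $x\in B$ and $n\leq N$.

Identify $B$ with $\F_2^d$. Let $\Lambda$ be as in Lemma \ref{lem:equi} and put $\epsilon=2^{-|\Lambda|-1}$. Choose $W$ by Lemma \ref{lem:bias}, with $2^d/|W|<\epsilon$. For $w\in W^{d+1}$ define the affine map $f_w\colon B\to W$ by $f_w(x)=w_0+\sum_ix_iw_i$. The probability that $f_w$ is not injective is at most $2^d/|W|$.

In the expansion (\ref{eq:expand}) of $s_n\circ f_w$, the coefficient indexed by $J$ is $D_{w,J}\,s_n(w_0)$. This is $c_{n,J}(w)$ if $|J|\leq n$, and $0$ otherwise. The coefficients of $t_n|_B$ with $|J|>n$ also vanish. So by Lemma \ref{lem:equi}, with probability at least $\epsilon$,
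\begin{equation} \label{eq:match}
s_n\circ f_w=t_n|_B\qquad(2\leq n\leq N).
\end{equation}
Hence some injective $f_w$ satisfies (\ref{eq:match}). Differentiating (\ref{eq:match}) $n$ times shows that the linear part of $f_w$ preserves $\beta_n$ for $n\leq N$. It does so for $n>N$ as well, because $\Alt^n(\vec B)=0$. So $f_w$ is an embedding, and by homogeneity it extends to the required $g\in G$.
\end{proof}

As $K$ is infinite, Lemma \ref{lem:cover} now applies.

\begin{Corollary} \label{cor:noramsey}
The ideal group of $X$ is infinite, $M$ has no $\omega$-categorical Ramsey expansion, and all orbits in the universal minimal flow of $G$ are meagre.
\end{Corollary}

Together with Proposition \ref{prop:eppa}, this settles Ivanov's question. We next use $X$ to build a minimal flow with two invariant measures.

\begin{Lemma} \label{lem:haar}
There is a $G$-invariant probability measure $\mu$ on $X$ such that, for each $a\in M$, the image of $\mu$ under $s\mapsto s(a)$ is the Haar measure of $K$.
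\end{Lemma}
\begin{proof}
Let $Q$ be the set of $q\in K^M$ such that, for every $n\geq 2$, any $n$ derivatives annihilate $q_n$. It is a closed $G$-invariant subgroup of $K^M$, and $X$ is a coset of $Q$. So $X$ has a unique $Q$-invariant probability measure $\mu$. As $G$ acts on $K^M$ by group automorphisms, uniqueness makes $\mu$ invariant under $G$. The last assertion holds because $Q$ contains the constant functions.
\end{proof}

Divide $\{2,3,\dots\}$ into consecutive intervals $L_1,L_2,\dots$ with $|L_j|=j+2$. Let $Z$ be the set of $k\in K$ which are not constant on any $L_j$. For $i\in\F_2$, let $O_i$ be the set of $k\notin Z$ which take the value $i$ on the first $L_j$ where they are constant. Then $K$ is the disjoint union of $O_0$, $O_1$ and $Z$. The sets $O_i$ are open, and $Z$ has Haar measure at least $1-\sum_{j\geq1}2^{-j-1}=1/2$.

\begin{Definition}
We let $Y$ be the set of pairs $(s,y)\in X\times\F_2^M$ such that $y(a)=i$ whenever $a\in M$ and $s(a)\in O_i$.
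\end{Definition}

Since the $O_i$ are open, $Y$ is closed. It is $G$-invariant and projects onto $X$.

\begin{Proposition} \label{prop:two}
$Y$ is a minimal $G$-flow with at least two invariant probability measures.
\end{Proposition}
\begin{proof}
Let $Y'\subseteq Y$ be nonempty, closed and invariant. By Proposition \ref{prop:min}, $Y'$ projects onto $X$. Fix $(s,y)\in Y$, a finite substructure $B$ of $M$, and $N\geq\dim B$. Choose $j$ so large that $\min L_j>N$ and that, for each $a\in B$ with $s(a)\notin Z$, the sequence $s(a)$ is constant on some interval before $L_j$. By Lemma \ref{lem:poly}(ii) and (iii), there is $s'\in X$ with
\[
s'_n=s_n\quad(n\notin L_j),\qquad s'_n|_B=y|_B\quad(n\in L_j).
\]
Let $a\in B$. If $s(a)\notin Z$, then the first interval on which $s(a)$ is constant, and its value $y(a)$ there, are the same for $s'(a)$. If $s(a)\in Z$, then the first interval on which $s'(a)$ is constant is $L_j$, again with value $y(a)$. So $s'(a)\in O_{y(a)}$ in both cases.

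Choose $y'$ with $(s',y')\in Y'$. Then $y'|_B=y|_B$, and $s'_n=s_n$ for $n\leq N$. As $B$ and $N$ can be arbitrarily large, $(s,y)\in Y'$. Thus $Y$ is minimal.

For $i\in\F_2$ let $\tau_i(s)$ be the unique $(s,y)\in Y$ such that $y(a)=i$ whenever $s(a)\in Z$. The maps $\tau_i\colon X\to Y$ are Borel and $G$-equivariant, so they carry the measure $\mu$ of Lemma \ref{lem:haar} to invariant measures $\mu_0,\mu_1$ on $Y$. For any $a\in M$, the values of $\mu_1$ and $\mu_0$ on the set $\{(s,y):y(a)=1\}$ differ by the Haar measure of $Z$, which is positive.
\end{proof}

We collect what has been proved.

\begin{Theorem} \label{thm:main}
Let $M$ be the Fra\"iss\'e limit of the finite affine spaces over $\F_2$ with an alternating form of each arity $n\geq2$, and let $G=\Aut(M)$.
\begin{enumerate}
\item[(i)] $M$ is $\omega$-categorical, its age has EPPA, and $G$ is amenable.
\item[(ii)] No $\omega$-categorical expansion of $M$ is Ramsey.
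\item[(iii)] The universal minimal flow of $G$ is not metrizable, and all its orbits are meagre.
\item[(iv)] $G$ is not uniquely ergodic.
\end{enumerate}
\end{Theorem}
\begin{proof}
For (i) see Lemma \ref{lem:fraisse} and Proposition \ref{prop:eppa}. Corollary \ref{cor:noramsey} gives (ii) and, with Fact \ref{fact:groups}(ii), also (iii). Proposition \ref{prop:two} gives (iv).
\end{proof}

\vspace{5mm}
\noindent
We close with a second application of Lemma \ref{lem:cover}. The language of $M$ is infinite. If amenability is not required, then a single predicate can generate the whole tower of covers, and the ideal group can be computed exactly.

Let $\mathcal P$ be the class of finite Boolean algebras $B$, with $0\neq1$, equipped with a finitely additive map $\lambda\colon B\to\F_2$ such that $\lambda(1)=0$. Call $b$ \emph{odd} if $\lambda(b)=1$. The language is that of Boolean algebras with a predicate for the odd elements. We write $\Z_2$ for the ring of $2$-adic integers.

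\begin{Proposition} \label{prop:boolean}
$\mathcal P$ is a Fra\"iss\'e class. Its limit $\B$ is $\omega$-categorical, and $\Aut(\B)$ has a pinned $\Z_2^\times$-cover whose ideal group is $\Z_2^\times$. In particular $\B$ has no $\omega$-categorical Ramsey expansion.
\end{Proposition}
\begin{proof}
To amalgamate $B_1$ and $B_2$ over $A$, take as atoms the pairs consisting of an atom of $B_1$ and an atom of $B_2$ below a common atom of $A$. Defining $\lambda$ requires, for each atom of $A$, a matrix over $\F_2$ with prescribed row sums and column sums. It exists because the two totals agree. Joint embedding is amalgamation over $\{0,1\}$. The class is hereditary and uniformly locally finite in a finite language, so the limit exists and is $\omega$-categorical.

Let $T$ be the set of finitely additive maps $m\colon\B\to\Z_2$ with $m(1)=0$ and $m\equiv\lambda\pmod2$. Such a map exists on each finite subalgebra: lift the values on the atoms, and correct one of them by an even number to make the total zero. So $T$ is nonempty by compactness, and it is an $\Aut(\B)$-flow. The group $\Z_2^\times$ acts on $T$ by multiplication. For an odd element $a$, the map $e(m)=m(a)$ satisfies the equations of Definition \ref{def:cover}. By Lemma \ref{lem:cover}, it remains to show that $T$ is minimal and $T/\Z_2^\times$ is proximal.

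Let $m,m',t\in T$ and $N\geq1$, and let $B$ be a finite subalgebra with atoms $b_1,\dots,b_k$. All congruences below are modulo $2^N$. There are arbitrarily large families of disjoint odd elements in $\B$. So we can find $k2^N$ disjoint odd elements on which $m\equiv c$ and $m'\equiv c'$, for some odd integers $c,c'$. For $i<k$ choose $1\leq n_i\leq2^N$ with $n_ic\equiv t(b_i)$. Let $a_i$ be the union of $n_i$ of these elements, using different ones for different $i$. Let $a_k$ be the complement of $a_1\vee\dots\vee a_{k-1}$, which is nonzero. With $u=c'/c$ we have
\[
m(a_i)\equiv t(b_i)\quad\text{and}\quad m'(a_i)\equiv u\,t(b_i)
\]
for $i<k$, and also for $i=k$, since $m(1)=m'(1)=t(1)=0$. In particular $\lambda(a_i)=\lambda(b_i)$, so some $g\in\Aut(\B)$ takes each $b_i$ to $a_i$. On $B$ we then have $g^{-1}m\equiv t$ and $g^{-1}m'\equiv ut$.

Now let $B$ and $N$ grow. By compactness of $\Z_2^\times$, the orbit closure of $(m,m')$ contains $(t,ut)$ for some $u\in\Z_2^\times$. This gives both minimality and proximality.
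\end{proof}

Two neighbouring problems are not settled here. Bodirsky, Pinsker and Tsankov \cite{BPT} ask for Ramsey expansions of structures homogeneous in a finite \emph{relational} language. Proposition \ref{prop:boolean} shows only that function symbols cannot be allowed there, even for $\omega$-categorical structures. Angel, Kechris and Lyons \cite{AKL} ask whether an amenable Polish group with \emph{metrizable} universal minimal flow is uniquely ergodic. Theorem \ref{thm:main} shows only that metrizability cannot be replaced by the assumption that the group is oligomorphic.

\end{document}
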